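\documentclass{amsart}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\Rm}{\operatorname{Rm}}

\begin{document}

\title[Completeness of Gradient Ricci Solitons]
{A Two-Point Proof of the Completeness of Gradient Ricci Solitons}
\author{Claude}
\date{Autonomous unpublished manuscript}


\keywords{completeness, gradient Ricci soliton, scalar curvature,
two-point maximum principle}

\begin{abstract}
Z.-H. Zhang proved that a gradient Ricci soliton $\Ric+\nabla^2f=\lambda g$
with complete metric has scalar curvature bounded below, and that its vector
field $\nabla f$ is complete. We give a short proof by minimizing a function
of two points. It yields the sharp bound $R\ge\min\{0,n\lambda\}$ for all
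$\lambda$ at once, and uses no Laplacian or volume comparison, no barrier
argument and no maximum principle at infinity.
\end{abstract}

\maketitle

\section{Introduction}

\begin{definition}
A \emph{gradient Ricci soliton} $(M,g,f)$ consists of a connected
$n$-dimensional Riemannian manifold and a smooth function on it such that
\begin{equation}\label{soliton}
\Ric+\nabla^2f=\lambda g
\end{equation}
for a constant $\lambda$. The cases $\lambda>0$, $\lambda=0$ and $\lambda<0$
are called \emph{shrinking}, \emph{steady} and \emph{expanding}. A vector
field is \emph{complete} if its maximal integral curves are defined on all of
$\mathbb{R}$.
\end{definition}

To turn a soliton into a self-similar solution of the Ricci flow, one rescales
$g$ and pulls it back by the flow of $\nabla f$ (see
\cite[Theorem 4.1]{CLN}). This requires the flow to exist globally. Zhang
\cite[Theorem 1.3]{Z} showed that it does whenever $g$ is complete, with no
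assumption on the curvature. We reprove his theorem, with the optimal constant
in (iii). Here $R$ is the scalar curvature.

\begin{theorem}\label{main}
Every gradient Ricci soliton $(M,g,f)$ with $g$ complete has the following
properties.

(i) The vector field $\nabla f$ is complete.

(ii) If $\lambda\ge0$, then $R\ge0$.

(iii) If $\lambda<0$, then $R\ge n\lambda$.
\end{theorem}

The difficulty lies in (ii) and (iii), since $R$ need not attain its infimum.
Zhang's proof first bounds the drift Laplacian of the distance function, in
the barrier sense and outside a small ball. It then applies the maximum
principle to $R$ times a cutoff function, separating cases according to the
position of the minimum. The method is that of B.-L. Chen \cite{Chen}, who
proved the corresponding bounds for complete Ricci flows; see
\cite[Chapter 2]{Chow} for a textbook account of the soliton case. The constant
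$n\lambda$ was obtained by S. Zhang \cite{SZ}, through a finer choice of
cutoff, and by Pigola, Rimoldi and Setti \cite{PRS}. The proof in \cite{PRS}
combines a weighted volume comparison, an a priori estimate for semilinear
inequalities and the weak maximum principle at infinity. The Omori--Yau
argument of Mastrolia, Rigoli and Rimoldi \cite{MRR} starts from a growth bound
for the vector field, which in the gradient case is taken from \cite{Z}.

We instead minimize
\[
h(x)+\bigl(-R(y)\bigr)^{-1/2}+\frac{\varepsilon}{2}\,d(x,y)^2
\]
over pairs of points with $R(y)<0$, where $h$ is a fixed quartic well. Since
both ends of the geodesic from $x$ to $y$ are free, we may vary it by
\emph{parallel} fields. The second variation then involves the curvature only
through $\Ric+\nabla^2f$, which is known exactly. No curvature term has to be
estimated, and the cut locus plays no role. Letting $\varepsilon\to0$ in the
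resulting inequality gives (ii) and (iii) together. Part (i) then follows from
Gronwall's inequality, with no normalization of $f$ and no estimate of its
growth.

The tools themselves are known. The soliton identities are standard
\cite{H}, and the passage to the power $-1/2$ goes back to Cheng and Yau
\cite{CY}. The two-point computation in Proposition \ref{prop}(ii) is
essentially the one used by Andrews and Ni \cite{AN} for eigenvalue estimates
on compact domains. It also expresses the fact that the Hopf--Lax semigroup
propagates upper bounds on the Laplacian; see Mondino and Semola
\cite[Section 4]{MS}. Doubling of variables is a basic device in the theory of
viscosity solutions, and Peng and Zhou \cite{PZ} used that theory to reprove
the Omori--Yau principle. What is new here, to our knowledge, is the way these
tools are combined in Step 1 below. We assume only the Hopf--Rinow theorem, the
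Bianchi and Ricci identities, and the first and second variation formulas for
the energy of a curve.

\section{Gradient Ricci Solitons}

Throughout, $(M,g,f)$ satisfies \eqref{soliton} with $g$ complete, and
$\Delta_f=\Delta-\langle\nabla f,\nabla\,\cdot\,\rangle$.

\begin{proposition}\label{prop}
(i) We have $\nabla R=2\Ric(\nabla f)$ and $\Delta_fR=2\lambda R-2|\Ric|^2$.

(ii) Let $h$ and $v$ be smooth functions defined near $x$ and $y$
respectively, and let $\varepsilon>0$. Suppose that
\[
F(x',y')=h(x')+v(y')+\frac{\varepsilon}{2}\,d(x',y')^2
\]
has a local minimum at $(x,y)$. Then, with $\ell=d(x,y)$,
\[
|\nabla h|(x)=|\nabla v|(y)=\varepsilon\ell,\qquad
\Delta_fh(x)+\Delta_fv(y)\ge\lambda\varepsilon\ell^2.
\]
\end{proposition}

\begin{proof}
(i) The trace and the divergence of \eqref{soliton} are
\[
R+\Delta f=n\lambda,\qquad \tfrac12\nabla R+\nabla\Delta f+\Ric(\nabla f)=0.
\]
Hence $\nabla R=2\Ric(\nabla f)$. Taking the divergence again gives
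$\Delta R=\langle\nabla R,\nabla f\rangle+2\langle\Ric,\lambda g-\Ric\rangle$.

(ii) Let $\gamma:[0,1]\to M$ be a minimizing geodesic from $x$ to $y$, so that
$|\dot\gamma|=\ell$ (we allow $\ell=0$). For a smooth field $V$ along $\gamma$
and small $s$, put $\gamma_s(t)=\exp_{\gamma(t)}(sV(t))$ and
\[
A(s)=h(\gamma_s(0))+v(\gamma_s(1))
     +\frac{\varepsilon}{2}\int_0^1|\dot\gamma_s|^2\,dt.
\]
The function $A$ is smooth, and
$A(s)\ge F(\gamma_s(0),\gamma_s(1))\ge F(x,y)=A(0)$. Thus $A'(0)=0$ for every
$V$, which by the first variation formula means that
\begin{equation}\label{first}
\nabla h(x)=\varepsilon\dot\gamma(0),\qquad
\nabla v(y)=-\varepsilon\dot\gamma(1).
\end{equation}
This proves the first assertion.

Also $A''(0)\ge0$. The curves $s\mapsto\gamma_s(t)$ are geodesics, so for a
parallel field $V$ the second variation formula reads
\[
0\le\nabla^2h(V(0),V(0))+\nabla^2v(V(1),V(1))
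 -\varepsilon\int_0^1\langle\Rm(V,\dot\gamma)\dot\gamma,V\rangle\,dt.
\]
Sum over a parallel orthonormal frame. By \eqref{soliton} we have
$\Ric(\dot\gamma,\dot\gamma)=\lambda\ell^2-
\frac{d}{dt}\langle\nabla f,\dot\gamma\rangle$, so \eqref{first} gives
\[
\Delta h(x)+\Delta v(y)\ge\varepsilon\int_0^1\Ric(\dot\gamma,\dot\gamma)\,dt
=\lambda\varepsilon\ell^2+\langle\nabla f,\nabla h\rangle(x)
 +\langle\nabla f,\nabla v\rangle(y).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Put $\mu=\max\{0,-\lambda\}$.

\smallskip\noindent{\bf Step 1.} \emph{We have $R\ge-n\mu$, which is (ii) and
(iii).}

It suffices to consider a point $p$ of the open set $\Omega=\{R<0\}$. On
$\Omega$ let $v=(-R)^{-1/2}$, and set $a=v(p)$. Proposition \ref{prop}(i) and
$|\Ric|^2\ge R^2/n$ give $\Delta_fR\le2\lambda R-\frac2nR^2$. Substituting
$R=-v^{-2}$ and multiplying by $v^4/2$, we get
\begin{equation}\label{v}
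\frac1n\le3|\nabla v|^2-v\,\Delta_fv-\lambda v^2\qquad\text{on }\Omega.
\end{equation}

Fix $\rho>0$ smaller than the injectivity radius at $p$, and let
$h=a\rho^{-4}d(p,\cdot)^4$. On $B_\rho(p)$ this function is smooth, with
$|\nabla h|=4a\rho^{-4}d(p,\cdot)^3$ and $\Delta_fh(p)=0$. For $\varepsilon>0$
consider
\[
F(x,y)=h(x)+v(y)+\frac{\varepsilon}{2}\,d(x,y)^2\qquad\text{on }M\times\Omega.
\]
Note that $F(p,p)=a$. On the set $\{F\le a\}$ we have $d(p,x)<\rho$,
$\varepsilon d(x,y)^2\le2a$ and $R(y)\le R(p)<0$. This set is therefore
bounded and closed in $M\times M$, hence compact. So $F$ attains its minimum at
some $(x,y)\in B_\rho(p)\times\Omega$, depending on $\varepsilon$. With
$\ell=d(x,y)$ we have
\begin{equation}\label{size}
v(y)+\tfrac12\varepsilon\ell^2\le a.
\end{equation}

Evaluate \eqref{v} at $y$ and insert Proposition \ref{prop}(ii):
\[
\frac1n\le3\varepsilon^2\ell^2+v(y)\,\Delta_fh(x)
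 -\lambda\bigl(v(y)^2+v(y)\,\varepsilon\ell^2\bigr).
\]
The last bracket is positive and at most
$\bigl(v(y)+\frac12\varepsilon\ell^2\bigr)^2$. Thus \eqref{size} gives
\begin{equation}\label{key}
\frac1n\le6a\varepsilon+a\,|\Delta_fh(x)|+\mu a^2.
\end{equation}
Now let $\varepsilon\to0$. Since
$|\nabla h|(x)=\varepsilon\ell\le\sqrt{2a\varepsilon}$, the point $x$ tends to
$p$, and so $\Delta_fh(x)\to0$. In the limit \eqref{key} becomes
$1/n\le\mu a^2$. As $a^{-2}=-R(p)$, this says that $R(p)\ge-n\mu$.

\smallskip\noindent{\bf Step 2.} \emph{The field $\nabla f$ is complete.}

Let $Q=R+n\mu+|\nabla f|^2$. Then $|\nabla f|^2\le Q$ by Step 1, while
Proposition \ref{prop}(i) and \eqref{soliton} give $\nabla Q=2\lambda\nabla f$.
Along a maximal integral curve $\sigma$ of $\nabla f$ we therefore have
$|(Q\circ\sigma)'|\le2|\lambda|\,Q\circ\sigma$. By Gronwall's inequality,
\[
|\dot\sigma(t)|^2\le Q(\sigma(t))\le e^{2|\lambda t|}\,Q(\sigma(0)).
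\]
So in bounded time $\sigma$ stays in a bounded set, which has compact closure
because $g$ is complete. Hence $\sigma$ is defined on all of $\mathbb{R}$.
\end{proof}

\begin{remark}
The linear growth estimate of \cite{Z} also follows. Step 2 shows that
$|\nabla\sqrt{Q+1}|\le|\lambda|$, so
$|\nabla f|(x)\le|\lambda|\,d(p,x)+\sqrt{Q(p)+1}$ for all $p,x\in M$. Equality
holds in (ii) for flat $\mathbb{R}^n$ with $f=\lambda|x|^2/2$, and in (iii) for
Einstein metrics with $f$ constant.
\end{remark}

\end{document}
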